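\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheoremstyle{named}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{#3}
\theoremstyle{named}
\newtheorem*{named*}{}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OKPlus}{\mathcal{O}_K^+}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Op}{\mathcal{O}_{\p}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\OKPlus/\U_K^2}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\vv}{\mathbf{v}}
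\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\qf}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\NN}{N}

\title{Finiteness of escalations and criteria via four squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krásenský and Romeo proved that escalation of quadratic lattices over a totally real number field stops after a bounded number of steps, so that every set of totally positive integers has a finite criterion set. Their proof depends on the asymptotic local--global principle of Hsia--Kitaoka--Kneser. We give a short proof which needs no local--global principle for lattices. Its arithmetic input consists of the four-square theorem, the unit theorem, the local square theorem and the Hasse--Minkowski theorem for quadratic spaces. One argument covers classical, non-classical and diagonal forms.
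\end{abstract}

\maketitle

\section{Introduction}

By the 15-Theorem of Conway--Schneeberger and the 290-Theorem of Bhargava--Hanke \cite{Bh,BH}, finitely many tests decide whether a positive definite quadratic form over $\Z$ represents all positive integers. Both are proved by \emph{escalation}: one begins with the zero lattice and keeps adjoining a vector that represents the least number still missing. The procedure makes sense over any totally real number field $K$ and for any set $S$ of totally positive integers, taken modulo squares of units and listed in an order $\rho$ compatible with the norm. The central theoretical result of Krásenský--Romeo \cite[Thm.~3.7]{KR} is that it always ends. (The terminology is recalled in Sections \ref{se:prelims} and \ref{se:finite}.)

\begin{named*}[{\bfseries Finiteness Theorem \normalfont(Krásenský--Romeo)}]
Let $S\subset\OO$ and let $\rho$ be an admissible order on $S$. The sequences of consecutive $S_\rho$-escalations beginning at $\{\zero\}$ have bounded length. The $S_\rho$-escalators fall into finitely many isometry classes, and the set of $S$-critical elements is finite. All this holds both for arbitrary and for classical lattices.
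\end{named*}

As a consequence, $S$ has a finite \emph{criterion set}, that is, a finite subset whose representation forces the representation of all of $S$. This was known earlier, even for sets of lattices of a fixed rank in place of numbers, from the work of Kim--Kim--Oh \cite{KKO} over $\Z$ and of Chan--Oh \cite[Thm.~5.7]{CO}, who use Humbert reduction, over number fields. Kala--Krásenský--Romeo \cite{KKR} showed that the minimal criterion set is unique.

The proof in \cite{KR} is simpler than that of Chan--Oh, but it still rests on a deep theorem. It shows that repeated escalation leads to a lattice of rank at least $5$ which represents $S$ at every prime; this step is taken from \cite{KKR} and uses the representation theory of local unimodular lattices. It then quotes the asymptotic local--global principle of Hsia--Kitaoka--Kneser \cite{HKK}, whose proof involves spinor genera and strong approximation. Subsequent papers also pass through such a principle. Kala--Man--Visser--Yatsyna \cite{KMVY} make it explicit and deduce explicit universality criteria over real quadratic fields of large discriminant. Prakash \cite{Pr} treats diagonal forms of even degree by deriving one from Birch's theorem, hence from the circle method.

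\smallskip

The purpose of this note is to show that no such principle is needed. An escalation that never stops produces a module of \emph{infinite} rank, so there is no reason to work in rank $5$. In infinite rank, the four-square theorem and the Hasse--Minkowski theorem provide a sublattice that represents all totally positive multiples of some integer, and they provide another one in the orthogonal complement of any given sublattice. We use the first to control congruences and the second to turn congruences into equalities. The outcome is Proposition \ref{pr:chain}:
\begin{center}
\emph{In an ascending chain of lattices, the set of represented elements is eventually constant.}
\end{center}
We prove it in Section \ref{se:chains}. Genera, spinor genera, the structure theory of local lattices and analysis do not appear. Section \ref{se:finite} deduces the Finiteness Theorem, with a bound independent of $\rho$, and Section \ref{se:diagonal} deduces its diagonal version \cite[Thm.~4.7]{KR}. We use no result of \cite{CO,HKK,KKR,KR}. The computations over particular quadratic fields in \cite{KR} are a separate matter and are not treated here.

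\smallskip

Several ideas are borrowed. The reduction to infinite sequences by Kőnig's lemma is that of \cite{KR}. Proposition \ref{pr:chain} could also be obtained from \cite{HKK} by the method of \cite[Lemma~3.6]{KR}, and a statement of this kind for diagonal forms over $\Z$ is announced in \cite{Ab}; our contribution is the proof. Applying the four-square theorem to the coordinates of an element in a cone is how Kim \cite{Ki} and Blomer--Kala \cite{BK} construct universal forms, see \cite[Sec.~4]{Ka}. Finally, subtracting a small value $Q(\ww)$ and representing the remainder orthogonally to $\ww$ is a step in the arithmetic proofs of the asymptotic local--global principle, see \cite[Sec.~1.3]{KMVY}. Those proofs need spinor genera in order to represent the remainder. In infinite rank, Lemma \ref{le:multiples} is enough.

\section{Preliminaries and notation} \label{se:prelims}

Our terminology agrees with \cite{KR}.

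\subsection*{Number fields}

Let $K$ be a totally real number field of degree $d$, with ring of integers $\OK$, unit group $\U_K$ and embeddings $\sigma_1,\ldots,\sigma_d$. Under $(\sigma_1,\ldots,\sigma_d)$, the field $K$ is dense in $\R^d$, while any bounded region contains only finitely many elements of $\OK$. We write $\alpha\succ\beta$ (resp.\ $\alpha\succeq\beta$) if $\sigma_i(\alpha)>\sigma_i(\beta)$ (resp.\ $\geq$) for all $i$, and $\OKPlus=\{\alpha\in\OK\mid\alpha\succ0\}$. The norm and trace are $\NN$ and $\Tr$, and $\Op$ is the completion of $\OK$ at a prime $\p$.

By Dirichlet's unit theorem, the logarithmic image of $\U_K^2$ is cocompact in the hyperplane $x_1+\cdots+x_d=0$. Hence we can fix $c\geq1$ such that every class in $\OO$ contains an element $\alpha$ with
\[
\sigma_i(\alpha)\leq c\,\sigma_j(\alpha)\qquad\text{for all } i,j.
\]
We call such $\alpha\in\OKPlus$ \emph{balanced}. If one conjugate of a balanced element is at most $T$, then all of them lie in $(0,cT]$. This gives:

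\begin{observation}\label{ob:balanced}
For every $T$, all but finitely many balanced elements have all their conjugates greater than $T$. In particular, only finitely many balanced elements have norm below a given bound.
\end{observation}

\subsection*{Quadratic spaces and lattices}

A \emph{definite space} is a $K$-vector space, possibly of infinite dimension, with a symmetric bilinear form $B$ such that $Q(\vv)=B(\vv,\vv)\succ0$ for all $\vv\neq\zero$. An \emph{integral module} is an $\OK$-submodule $\Lambda$ of a definite space with $Q(\Lambda)\subset\OK$; then also $2B(\Lambda,\Lambda)\subset\OK$. Its \emph{rank} is $\dim K\Lambda$. A \emph{lattice} is a finitely generated integral module $L$, not necessarily free, and it is \emph{classical} if $B(L,L)\subset\OK$. We write $\perp$ for the orthogonal sum and $\qf{\gamma_1,\ldots,\gamma_n}$ for the lattice of the diagonal form $\sum\gamma_ix_i^2$.

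An integral module $\Lambda$ \emph{represents} the elements of $Q(\Lambda)$. This set is stable under multiplication by $\U_K^2$, so it is determined by its balanced elements. For an ideal $\mathfrak a\subset\OK$, we say that $\Lambda$ represents $\alpha$ \emph{modulo $\mathfrak a$} if $Q(\vv)\equiv\alpha\pmod{\mathfrak a}$ for some $\vv\in\Lambda$. As $Q$ and $2B$ take integral values, the residue of $Q(\vv)$ modulo $\mathfrak a$ depends only on $\vv$ modulo $\mathfrak a\Lambda$.

\subsection*{Three classical facts}

Apart from the unit theorem, we quote only the following arithmetic results.
\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{it:lagrange} (Lagrange.) Every nonnegative rational integer is a sum of four squares in $\Z$.
\item\label{it:HM} (Hasse--Minkowski, \cite[63:18 and 66:3]{OM}.) In a definite space of dimension at least $4$, every totally positive element of $K$ is a value of $Q$.
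\item\label{it:square} (Local square theorem, \cite[63:1]{OM}.) Every element of $1+4\p\Op$ is the square of a unit of $\Op$.
\end{enumerate}

\subsection*{Truants, criterion sets}

Let $S\subset\OO$; we do not distinguish an element from its class where this is harmless. A lattice is \emph{$S$-universal} if it represents every element of $S$. A subset $\CC\subset S$ is an \emph{$S$-criterion set} if all $\CC$-universal lattices are $S$-universal. An element $\alpha\in S$ is \emph{$S$-critical} if some $(S\setminus\{\alpha\})$-universal lattice does not represent it. Such an element clearly lies in every $S$-criterion set.

Among the elements of $S$ not represented by a lattice $L$, those of least norm are the \emph{$S$-truants} of $L$. There are finitely many of them by Observation \ref{ob:balanced}. A total order $\rho$ on $S$ is \emph{admissible} if $\NN(\alpha)<\NN(\beta)$ implies $\alpha<_\rho\beta$, and the \emph{$S_\rho$-truant} of $L$ is its $\rho$-least $S$-truant.

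\section{Ascending chains, represented elements} \label{se:chains}

This section contains all the arithmetic of the proof; the set $S$ plays no role in it. We begin by representing all totally positive multiples of a single integer.

\begin{lemma}\label{le:multiples}
Let $\Lambda$ be an integral module of infinite rank. Then there are a lattice $M\subset\Lambda$ and a positive integer $a$ such that $a\OKPlus\subset Q(M)$.
\end{lemma}

\begin{proof}
By density, there are totally positive $\beta_1,\ldots,\beta_d\in K$ for which the matrix $P=\bigl(\sigma_i(\beta_j)\bigr)$ is as close to the identity $I$ as we wish. Choose them so that $P$ is invertible and the entries of $P^{-1}-I$ have absolute value less than $1/(cd)$. They form a $\Q$-basis of $K$. If $\alpha=\sum r_j\beta_j$ is balanced, then $(r_j)_j=P^{-1}\bigl(\sigma_i(\alpha)\bigr)_i$, and so
\[
r_j>\sigma_j(\alpha)-d\cdot\frac1{cd}\cdot c\,\sigma_j(\alpha)=0 .
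\]
After dividing all the $\beta_j$ by a suitable positive integer, we also have $\OK\subset\Z\beta_1+\cdots+\Z\beta_d$. The coordinates of a balanced $\alpha$ are now positive integers, and \ref{it:lagrange} gives
\begin{equation}\label{eq:squares}
\alpha=\sum_{j=1}^d\beta_j\bigl(x_{j1}^2+x_{j2}^2+x_{j3}^2+x_{j4}^2\bigr),\qquad x_{jk}\in\Z .
\end{equation}

Using \ref{it:HM}, choose $4d$ vectors $\ee_{jk}\in K\Lambda$ with $Q(\ee_{jk})=\beta_j$ one at a time, each in the (infinite-dimensional) orthogonal complement of the previous ones. Take a positive integer $m$ such that all $m\ee_{jk}$ lie in $\Lambda$, and let $M$ be the lattice they generate. By \eqref{eq:squares}, $M$ represents $m^2\alpha$ for all balanced $\alpha$, hence for all $\alpha\in\OKPlus$. Put $a=m^2$.
\end{proof}

Once a lattice has this property, a single congruence controls all the others.

\begin{lemma}\label{le:congruence}
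Let $L$ be a lattice and $a$ a positive integer with $a\OKPlus\subset Q(L)$. If $L$ represents $\alpha\in\OK$ modulo $4a$, then it represents $\alpha$ modulo every positive integer $b$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem for $L/bL$, it suffices to represent $\alpha$ modulo each prime power $\p^k$.

Suppose that $\alpha\in a\Op$. Then $\alpha\equiv a\gamma\pmod{\p^k}$ for some $\gamma\in\OK$. Adding to $\gamma$ a large rational integer from $\p^k$, we can assume that $\gamma\succ0$, and then $a\gamma\in Q(L)$.

Otherwise $\alpha\neq0$ and $a/\alpha\in\p\Op$. Take $\vv\in L$ with $Q(\vv)\equiv\alpha\pmod{4a}$. Then $Q(\vv)/\alpha\in1+4\p\Op$, so $\alpha=t^2Q(\vv)$ for some $t\in\Op$ by \ref{it:square}. If $s\in\OK$ is congruent to $t$ modulo $\p^k\Op$, then $Q(s\vv)\equiv\alpha\pmod{\p^k}$.
\end{proof}

We now apply Lemma \ref{le:multiples} twice. The second application yields a modulus $b$ over which we have no control, and Lemma \ref{le:congruence} lets us settle the congruences before $b$ is known.

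\begin{proposition}\label{pr:chain}
Every integral module $\Lambda$ contains a lattice that represents all of $Q(\Lambda)$. Consequently, for any chain of lattices $L_0\subset L_1\subset\cdots$, the sets $Q(L_n)$ are eventually constant.
\end{proposition}

\begin{proof}
If $\Lambda$ has finite rank, choose a basis $\vv_1,\ldots,\vv_r\in\Lambda$ of $K\Lambda$. The map $\ww\mapsto\bigl(2B(\ww,\vv_i)\bigr)_i$ embeds $\Lambda$ in $\OK^{\,r}$, so $\Lambda$ itself is finitely generated.

Let the rank be infinite, and take $M$ and $a$ from Lemma \ref{le:multiples}. For each of the finitely many residue classes modulo $4a$ that meet $Q(\Lambda)$, adjoin to $M$ one vector of $\Lambda$ with value in that class. By Lemma \ref{le:congruence}, the resulting lattice $L$ represents every element of $Q(\Lambda)$ modulo every positive integer.

The vectors of $\Lambda$ orthogonal to $L$ span a subspace of finite codimension in $K\Lambda$, so they again form an integral module of infinite rank. Lemma \ref{le:multiples} gives a lattice $M'\subset\Lambda$ orthogonal to $L$ and a positive integer $b$ with $b\OKPlus\subset Q(M')$. Let $W\subset L$ be a set of representatives of the finite group $L/bL$.

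By Observation \ref{ob:balanced}, all but finitely many balanced $\alpha\in Q(\Lambda)$ satisfy $\alpha\succ Q(\ww)$ for every $\ww\in W$. Given such an $\alpha$, choose $\ww\in W$ with $Q(\ww)\equiv\alpha\pmod b$. Then
\[
\alpha-Q(\ww)\in b\OKPlus\subset Q(M'),
\]
so $L\perp M'$ represents $\alpha$. For each of the finitely many remaining balanced elements of $Q(\Lambda)$, adjoin to $L\perp M'$ a vector of $\Lambda$ representing it. This gives the required lattice.

For the second claim, apply the first to $\Lambda=\bigcup L_n$. The lattice obtained is finitely generated, so it lies in some $L_n$.
\end{proof}

\section{Escalations, finite criteria} \label{se:finite}

In this section, the word ``lattice'' may also be read throughout as ``classical lattice'', including in the definitions of criterion sets and critical elements. The proofs are the same, because sublattices of classical lattices are classical.

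\begin{definition}[{\cite[Def.~3.1]{KR}}]
An \emph{$S$-escalation} of a lattice $L$ is a lattice generated by an isometric copy of $L$ and one vector $\vv$ such that $Q(\vv)$ is an $S$-truant of $L$. It is an \emph{$S_\rho$-escalation} if $Q(\vv)$ is the $S_\rho$-truant. The lattices reached from $\{\zero\}$ in finitely many such steps are the \emph{$S$-escalators} and the \emph{$S_\rho$-escalators}, respectively.
\end{definition}

Every $S_\rho$-escalation is an $S$-escalation, so the next statement contains the Finiteness Theorem for all admissible orders at once.

\begin{theorem}\label{th:finite}
Let $S\subset\OO$. Then:
\begin{enumerate}[label=(\arabic*), ref=(\arabic*)]
\item\label{it:tree} There is an $N$ such that every sequence of consecutive $S$-escalations beginning at $\{\zero\}$ has at most $N$ steps, and the $S$-escalators fall into finitely many isometry classes.
\item\label{it:crit} The set $\CC$ of all $S$-truants of $S$-escalators is a finite $S$-criterion set. In particular, the set of $S$-critical elements is finite.
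\end{enumerate}
\end{theorem}

\begin{proof}
\ref{it:tree} In a sequence of $n$ escalations, identify each lattice with its copy in the next one, so that the lattices are $L_i=\OK\vv_1+\cdots+\OK\vv_i$ for $0\leq i\leq n$. Multiplying $\vv_i$ by a unit, we make $Q(\vv_i)$ balanced. Record the sequence by the Gram matrix $G=\bigl(B(\vv_i,\vv_j)\bigr)$. It determines $L_n$ together with its generators up to isometry, since $\sum x_i\vv_i=\zero$ if and only if $\sum x_ix_jG_{ij}=0$. The matrices that arise form a tree rooted at the empty matrix, in which the parent of a matrix is obtained by deleting its last row and column.

Each vertex has finitely many children. Indeed, $Q(\vv_{n+1})$ is balanced and its norm is determined by $L_n$, which leaves finitely many values. For each of them, the Cauchy--Schwarz inequality $B(\vv_i,\vv_{n+1})^2\preceq Q(\vv_i)Q(\vv_{n+1})$ leaves finitely many values of $2B(\vv_i,\vv_{n+1})\in\OK$.

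An infinite branch would give a chain $L_0\subset L_1\subset\cdots$ with $Q(L_n)\neq Q(L_{n+1})$ for all $n$, contrary to Proposition \ref{pr:chain}. Hence the tree is finite by Kőnig's lemma, and both claims follow.

\ref{it:crit} The set $\CC$ is finite by \ref{it:tree}. Let $L$ be $\CC$-universal, and start with $E=\{\zero\}\subset L$. If the escalator $E$ is not $S$-universal, it has an $S$-truant. This truant lies in $\CC$, so it is represented by some $\vv\in L$, and we replace $E$ by its escalation $E+\OK\vv\subset L$. After at most $N$ steps, $E$ is $S$-universal, and therefore so is $L$. Thus $\CC$ is an $S$-criterion set, and as such it contains all $S$-critical elements.
\end{proof}

The proof of the Finiteness Theorem is now complete.

\begin{remark}
Proposition \ref{pr:chain} also removes \cite{HKK} from the proof that the minimal criterion set is unique. We follow \cite[Prop.~3.1]{KKR}. Let $\alpha$ be an $S$-truant of $L$. As long as some $\gamma\in S\setminus\{\alpha\}$ is not represented, add an orthogonal summand $\qf{\gamma}$. By Proposition \ref{pr:chain}, this stops at an $(S\setminus\{\alpha\})$-universal lattice $L\perp\qf{\gamma_1,\ldots,\gamma_n}$, where $\NN(\gamma_i)\geq\NN(\alpha)$ for all $i$. If this lattice represented $\alpha$, we would have $\alpha\succeq\gamma_ix^2$ for some $i$ and some nonzero $x\in\OK$. Comparing norms gives $\alpha=\gamma_ix^2$ with $x\in\U_K$, a contradiction. Hence $\alpha$ is $S$-critical. So $\CC$ is exactly the set of $S$-critical elements, and it is contained in every $S$-criterion set.
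\end{remark}

\section{Finiteness for diagonal forms} \label{se:diagonal}

For diagonal forms, Krásenský and Romeo replace escalation by a different step. Since Proposition \ref{pr:chain} concerns arbitrary chains, it applies here as well.

\begin{definition}[{\cite[Def.~4.1]{KR}}]
Let $\alpha$ be an $S$-truant of a diagonal form $D$. An \emph{$S$-pseudoescalation} of $D$ is a form $D\perp\qf{\gamma_1,\ldots,\gamma_n}$ that represents $\alpha$ but ceases to do so when any one $\gamma_i$ is deleted. The forms reached from $\{\zero\}$ in finitely many such steps are the \emph{$S$-pseudoescalators}.
\end{definition}

\begin{theorem}\label{th:diagonal}
Let $S\subset\OO$. The sequences of consecutive $S$-pseudoescalations beginning at $\{\zero\}$ have bounded length, and the $S$-pseudoescalators fall into finitely many isometry classes.
\end{theorem}

\begin{proof}
Fix $D$ and a representative $\alpha\in\OKPlus$ of one of its finitely many $S$-truants. In a pseudoescalation we have $\alpha=Q(\vv)+\sum_{i=1}^n\gamma_ix_i^2$ with $\vv\in D$ and $x_i\in\OK$, and all $x_i$ are nonzero by minimality. Hence $n\leq\Tr(\alpha)$ and $\NN(\gamma_i)\leq\NN(\alpha)$, which leaves finitely many tuples $(\gamma_1,\ldots,\gamma_n)$ of classes in $\OO$. So the tree of all sequences of pseudoescalations, each recorded by these tuples, is finitely branching. It has no infinite branch by Proposition \ref{pr:chain}, and it is finite by Kőnig's lemma.
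\end{proof}

Allowing only $S_\rho$-truants selects a subtree. Moreover, an element that is $S$-critical with respect to diagonal forms is also $S$-critical with respect to all lattices, so there are finitely many such elements by Theorem \ref{th:finite}. This gives all of \cite[Thm.~4.7]{KR}.

\end{document}
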